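\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}

\numberwithin{equation}{section}

\begin{document}

\title[Geometric types of simple knots]{Geometric types of simple knots and Seifert twisted torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Each nonzero homology class of a lens space $L(p,q)$ contains exactly one simple knot.
We determine which of these knots are torus knots, which have an essential torus in the exterior, and which are hyperbolic, in terms of the Euclidean algorithm for $(p,q)$.
As a consequence, we classify the twisted torus knots that are Seifert curves on the genus two handlebody.
The sufficient conditions given by Dean turn out not to be necessary, even for primitive/Seifert knots.
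\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A lens space is a union of two solid tori.
Take a meridian disk in each of them, with boundaries meeting minimally.
A knot formed by one arc in each disk is called a simple knot.
There is one simple knot $K(p,q,k)$ in each nonzero homology class $k \in \Z/p$ of $L(p,q)$.
These knots appeared in Berge's work on lens space surgeries \cite{Be}, and they are conjectured to be the only knots in their classes with knot Floer homology of minimal rank \cite{BGH, He, Ra}.
They minimize the rational genus \cite{NW}, and Greene and Luecke \cite{GL} found which of them are fibered.

A closely related family consists of the twisted torus knots $K(p,q,r,m,n)$ of Dean \cite{De}, which lie on the genus two Heegaard surface of the $3$-sphere.
A curve on the boundary of a genus two handlebody is called Seifert if attaching a $2$-handle along it gives a Seifert fibered space over the disk with at most two exceptional fibers, and primitive if it gives a solid torus.
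If a knot is primitive on one side of the surface and Seifert on the other, then some surgery on it is a Seifert fibered space or a sum of two lens spaces.
Dean determined the primitive twisted torus knots, and found three kinds of Seifert ones, called hyper, middle and end Seifert-fibered.
Whether there are any others has remained open; see the introduction of \cite{ADR}.

In this paper we solve the classification problem for both families.
Theorem \ref{thm:types} gives the geometric type of every simple knot.
To describe it, write the Euclidean algorithm for $(p,q)$ as $r_{i-1} = d_i r_i + r_{i+1}$, starting from $r_{-1}=p$ and $r_0=q$.
Then $K(p,q,k)$ is a torus knot exactly when $\pm k$ is congruent modulo $p$ to some $r_{i-1} - j r_i$ with $1 \leq j \leq d_i$, that is, to a number which appears when the algorithm is run by repeated subtraction.
The only other non-hyperbolic simple knots are cables of these torus knots, in classes $\pm n r_i$ with $2 \leq n \leq d_i+1$.
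It follows that every lens space contains a hyperbolic simple knot, with the exception of $L(p,1)$, $L(p,2)$, $L(4n,2n-1)$, $L(11,3)$ and $L(13,5)$ (Corollary \ref{cor:lens}).

Theorem \ref{thm:twisted} then lists all Seifert twisted torus knots.
Dean's middle and end types come from the beginning and the end of the Euclidean algorithm, whereas every step of the algorithm produces Seifert curves.
Thus his conditions are not necessary.
Corollary \ref{cor:new} gives a two-parameter family of primitive/Seifert twisted torus knots that are of none of his three types.

The closest earlier result is due to Saito \cite{Sa2}, and concerns the simple knots having an integral surgery to the $3$-sphere.
He considered the least number of double points among four natural projections of the knot to the Heegaard torus, and showed that such a knot is a torus knot, toroidal or hyperbolic according as this number is $0$, $1$ or larger.
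Our four diagonals in Section \ref{sec:lattice} correspond to these projections.
His criterion does not extend to all simple knots: the number is $2$ for the toroidal knot $K(12,5,6)$.
We regard the double points as lattice points in a rectangle, and show that what matters is whether they all lie on its diagonal.

That suitable torus knots and cables are simple knots is known; see Baker \cite[Section 3]{Ba} and Greene, Lewallen and Vafaee \cite{GLV}.
The new part of the classification is the converse.
Its topological input is the description of essential tori for $(1,1)$-knots, which goes back to Morimoto and Sakuma \cite{MS}, Hayashi \cite{Ha} and Saito \cite{Sa1}.
We include proofs of both ingredients in the form in which we use them.

\smallskip

Until Section \ref{sec:twisted}, $p$ and $q$ are relatively prime integers with $0<q<p$, and $k$ is an integer not divisible by $p$.
Orientations of $3$-manifolds are ignored.
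The exterior of a knot $K$ is written $E(K)$, and a torus in it is essential if it is incompressible and not parallel to the boundary.
A torus knot in a lens space is a knot isotopic into a Heegaard torus, so the cores of the two solid tori are included.
For positive integers $a$ and $b$, the symbol $D(a,b)$ stands for any Seifert fibered space over the disk with two fibers of orders $a$ and $b$ and no other exceptional fiber.
Such a space contains no essential torus.
It is a solid torus if $a$ or $b$ is $1$, and has incompressible boundary otherwise.

\section{Rectangles in a plane lattice}
\label{sec:lattice}

We work with the lattice
$$\Lambda = \{(x,y) \in \Z^2 \mid x \equiv qy \pmod p\},$$
which has index $p$ in $\Z^2$.
For $u \in \Lambda$, let $R(u)$ be the closed rectangle with sides parallel to the axes and with opposite corners $0$ and $u$.
We call $u=(x,y)$ a {\it diagonal} if $0<|x|<p$ and $0<|y|<p$, and a {\it diagonal for $k$} if in addition $x \equiv k \pmod p$.
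There are four diagonals for each $k$.
The length of a horizontal or vertical vector of $\Lambda$ is a multiple of $p$.
Hence, for a diagonal $u$, the boundary of $R(u)$ meets $\Lambda$ only in $0$ and $u$.

A diagonal $u$ is {\it clean} if every point of $\Lambda \cap R(u)$ lies on the segment from $0$ to $u$.
Note that $u$ is clean if and only if $-u$ is, and that $\lambda \mapsto u-\lambda$ preserves $\Lambda \cap R(u)$.

To list the clean diagonals, put $r_{-1}=p$, $r_0=q$, $s_{-1}=0$, $s_0=1$, and define integers $d_i$, $r_{i+1}$ and $s_{i+1}$ by
$$r_{i-1} = d_i r_i + r_{i+1}, \qquad 0 \leq r_{i+1} < r_i, \qquad s_{i+1} = s_{i-1} + d_i s_i$$
for $0 \leq i \leq N$, where $r_N=1$ and $r_{N+1}=0$.
The vectors $v_i = ((-1)^i r_i, s_i)$ satisfy $v_{i+1} = v_{i-1} + d_i v_i$.
Since $v_{-1}=(-p,0)$ and $v_0=(q,1)$ form a basis of $\Lambda$, so do any two consecutive $v_i$.
In particular,
\begin{equation}
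p = r_{i-1}s_i + r_i s_{i-1},
\label{eq:det}
\end{equation}
and $v_{N+1}=(0,p)$.

\begin{lemma}
A diagonal $u$ in the upper half-plane is clean if and only if, for some $i$ with $0 \leq i \leq N$, either
\begin{enumerate}
\item $u = v_{i-1} + j v_i$ with $0<j<d_i$, or
\item $u = n v_i$ with $1 \leq n \leq d_i+1$.
\end{enumerate}
\label{lem:clean}
\end{lemma}

\begin{proof}
Suppose that $u$ is clean, and let $Q$ be the closed quadrant containing it.
If $e \in \Lambda$ and both $e$ and $u-e$ lie in $Q$, then $e \in R(u)$, so $e$ is parallel to $u$.

For each $i$, the vectors $v_{i-1}+jv_i$ with $0 \leq j \leq d_i$ run from $v_{i-1}$ to $v_{i+1}$ inside one closed quadrant, and any two consecutive ones form a basis of $\Lambda$.
The cones spanned by these bases and by the two further bases $\{(p,0),v_0\}$ and $\{v_N,v_{N+1}\}$ cover the upper half-plane, and each lies in a closed quadrant.
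So $u$ is a combination, with non-negative integer coefficients, of one of these bases contained in $Q$.
By the first paragraph, one of the two coefficients is zero.
Thus $u=nv$ with $n \geq 1$, where $v$ is some $v_i$ or some $v_{i-1}+jv_i$ with $0<j<d_i$.

Let $v=v_{i-1}+jv_i$ with $0<j<d_i$.
Both $v-v_i$ and $v+v_i$ lie in $Q$, so if $n \geq 2$ we get a contradiction by taking $e=v-v_i$.
Next let $v=v_i$.
Both
$$e = v_{i-1}+(d_i+1)v_i = ((-1)^i(r_i-r_{i+1}),\, s_i+s_{i+1})$$
and $v_i-v_{i-1}$ lie in $Q$, and $u-e=(n-d_i-2)v_i+(v_i-v_{i-1})$.
Hence $n \leq d_i+1$.

Conversely, let $u$ be as in (1) or (2), and suppose that a point $\lambda$ of $\Lambda \cap R(u)$ is not parallel to $u$.
Then $\lambda$ is an interior point of $R(u)$.
In case (1), write $\lambda = mu+m'v_i$.
Replacing $\lambda$ by $u-\lambda$ if necessary, we may assume $m' \geq 1$.
The first coordinates of $u$ and $v_i$ have opposite signs, so $m \geq 1$.
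Then $\lambda$ lies higher than $u$, a contradiction.
In case (2), write $\lambda = mv_i+m'v_{i-1}$, again with $m' \geq 1$.
The first coordinate gives $mr_i > m'r_{i-1} \geq d_i r_i$, so $m \geq d_i+1 \geq n$.
Then $\lambda$ lies at least as high as $u$, which is again a contradiction.
\end{proof}

\section{Simple knots with a clean diagonal}
\label{sec:simple}

Let $P$ be the torus $\R^2/\Lambda$, and identify $H_1(P)$ with $\Lambda$.
The lines $y \in \Z+\frac12$ project to a single circle $\alpha$ in $P$, and the lines $x \in \Z+\frac12$ to a single circle $\beta$.
These circles meet in $p$ points and cut $P$ into $p$ squares.
Attaching solid tori $V_\alpha$ and $V_\beta$ to the two sides of $P$, with meridians $\alpha$ and $\beta$, we obtain the lens space $L=L(p,q)$.
The first coordinate on $\Lambda$ identifies $H_1(L)$ with $\Z/p$.

A {\it $(1,1)$-diagram} consists of circles $\alpha'$ and $\beta'$ isotopic in $P$ to $\alpha$ and $\beta$, and two points $z'$ and $w'$ off these circles.
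It determines an oriented knot in $L$, as follows.
Take a simple arc from $z'$ to $w'$ in $P-\alpha'$ and push its interior into $V_\alpha$, and take a simple arc from $w'$ to $z'$ in $P-\beta'$ and push its interior into $V_\beta$.
Up to isotopy the result does not depend on the arcs, since a meridian disk cuts each solid torus into a ball.

Let $z$ and $w$ be the images in $P$ of $(0,0)$ and $(k,0)$.
The {\it simple knot} $K=K(p,q,k)$ is the knot determined by $(\alpha,\beta,z,w)$.
Its homology class is $k \neq 0$.
In particular $K$ does not lie in a ball, so $E(K)$ is irreducible.
We write $P^*=P-\{z,w\}$.

\begin{lemma}
Suppose that $u=nv$ is a clean diagonal for $k$, where $n \geq 1$ and $v=(a,b)$ is a primitive vector of $\Lambda$.
Let $c$ be a simple closed curve of class $v$ on $P$.
\begin{enumerate}
\item If $n=1$, then $K$ is isotopic to $c$, and $E(K)=D(|a|,|b|)$.
\item If $n \geq 2$, then $K$ is a cable of $c$ with winding number $n$.
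If moreover $|a|,|b| \geq 2$, then $E(K)$ contains an essential torus.
\end{enumerate}
\label{lem:cable}
\end{lemma}

\begin{proof}
Let $h$ be the segment from $0$ to $(na,0)$, and $h'$ the segment from $(na,0)$ to $u$.
They project to simple arcs in $P-\alpha$ and $P-\beta$, which we use to construct $K$.
A translate $h+\lambda$ meets $h'$ exactly when $\lambda \in R(u)$, and such a lattice vector $\lambda$ is a multiple of $v$.
Hence the image of $h \cup h'$ in the cylinder $C=\R^2/\Z v$ is mapped injectively to $P$, and so is a regular neighborhood of it.
Adding the disks bounded by the inessential boundary circles of this neighborhood, we obtain an annulus $A$ in $P$ with core of class $v$, which lifts to $C$ and contains the projection of $K$.
So it is enough to identify the corresponding knot in $C \times \R$.

Use the coordinates $s=x/a+y/b \in \R/2\Z$ and $t=x/a-y/b$ on $C$.
Along $h \cup h'$ the coordinate $s$ increases from $0$ to $2n$, while $t$ increases from $0$ to $n$ on $h$ and returns to $0$ on $h'$.
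Put $h$ at height $1$ and $h'$ at height $-1$, and join their ends vertically.
The resulting knot lies on the torus $(\R/2\Z) \times \partial([0,n] \times [-1,1])$, and goes $n$ times around the first factor and once around the second.
Thus $K$ is isotopic to $c$ if $n=1$, and is a cable of $c$ with winding number $n$ if $n \geq 2$.

The exterior of $c$ is the union of $V_\alpha$ and $V_\beta$ along an annulus, which winds $|b|$ times around the first and $|a|$ times around the second.
So $E(c)=D(|a|,|b|)$.
If $n,|a|,|b| \geq 2$, then $E(K)$ is the union of $E(c)$ and a cable space along a torus incompressible in both, and this torus is essential.
\end{proof}

\section{Curves on the twice-punctured Heegaard torus}
\label{sec:curves}

We now look for a way to produce clean diagonals from topological information.
A simple closed curve $l$ in $P^*$ is called {\it $\alpha$-free} if it can be isotoped in $P^*$ off some simple arc which joins $z$ to $w$ in $P-\alpha$.
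We define {\it $\beta$-free} curves in the same way.

Two standard facts about curves on $P^*$ will be used (see \cite[Chapters 1 and 2]{FM}).
Finitely many essential curves can be put pairwise in minimal position at the same time, and the minimal position of two non-isotopic curves is unique up to ambient isotopy.
Note that $\alpha$ and $\beta$ are already in minimal position.

\begin{lemma}[Staircase Lemma]
Let $l$ be a simple closed curve in $P^*$ of class $v=(a,b)$, with $|a|,|b| \geq 2$.
If $l$ is both $\alpha$-free and $\beta$-free, then some multiple of $v$ is a clean diagonal for $k$.
\label{lem:staircase}
\end{lemma}

\begin{proof}
Put $l$ in minimal position in $P^*$ with respect to both $\alpha$ and $\beta$, avoiding $\alpha \cap \beta$.

\medskip

{\noindent \sc Claim 1.}
The curve $l$ meets $\alpha$ in exactly $|b|$ points, and $z$ and $w$ lie in the same component of $P-(\alpha \cup l)$.
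The same holds for $\beta$, with $|a|$ in place of $|b|$.

\noindent {\it Proof of Claim 1.}
Some curve $l'$ isotopic to $l$ misses an arc $\gamma$ joining $z$ to $w$ in $P-\alpha$.
In the once-punctured torus $P-\gamma$ we can isotope $l'$ to meet $\alpha$ in $|b|$ points.
Then $l'$ and $\alpha$ are in minimal position and have the stated properties.
The claim follows from the uniqueness of minimal position.

\medskip

By Claim 1, all the intersections of $l$ with $\alpha$ have the same sign, and likewise for $\beta$.
Hence each lift of $l$ to $\R^2$ crosses each of the lines $y \in \Z+\frac12$ and $x \in \Z+\frac12$ exactly once.
The lifts cut the plane into strips.
Let $S$ be the strip containing $0$, so that $S \cap \Lambda=\Z v$.

Lift an arc from $z$ to $w$ in $P-(\alpha \cup l)$, starting at $0$.
It ends at a point $\tilde w=(x_0,0)$ of $S$ with $x_0 \equiv k \pmod p$.
From $\tilde w$, lift an arc from $w$ to $z$ in $P-(\beta \cup l)$.
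It ends at a point $u=(x_0,y_0)$ of $S \cap \Lambda$.
Thus $u$ is a nonzero multiple of $v$.

\medskip

{\noindent \sc Claim 2.}
Every point of $\Lambda$ in the interior of $R(u)$ is a multiple of $v$.

\noindent {\it Proof of Claim 2.}
After reflecting the whole picture in the axes, we may assume $x_0,y_0>0$.
Suppose that $\lambda$ is a counterexample.
Replacing it by $u-\lambda$ if necessary, we may assume that it lies below the line $\R v$.
Translation by $\lambda$ moves the strips toward the lower right.
So there is a lift $\tilde l$ of $l$ having $S$, and hence $\tilde w$, on its upper left side, and $\lambda$ on its lower right side.

The lines $x=x_0-\frac12$ and $y=\frac12$ cut the plane into four quadrants, with $\lambda$ in the upper left one and $\tilde w$ in the lower right one.
The curve $\tilde l$ runs from the lower left quadrant to the upper right one and crosses each line once, so it misses one of the other two quadrants.
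Also, $\tilde l$ stays within a bounded distance of $\R v$.
If it misses the upper left quadrant, then that quadrant lies on its upper left side, and so does $\lambda$.
If it misses the lower right quadrant, then $\tilde w$ lies on its lower right side.
Both are contradictions.

\medskip

It remains to see that $u$ is a diagonal.
Neither $x_0$ nor $y_0$ is divisible by $p$.
If $|x_0|>p$, then, since $|y_0| \geq 2$, the interior of $R(u)$ contains a point of $\Lambda$ with second coordinate $\pm 1$.
This point is not a multiple of $v$ because $|b| \geq 2$, contrary to Claim 2.
So $|x_0|<p$, and in the same way $|y_0|<p$.
\end{proof}

To apply the lemma to torus knots, we need to compare two $(1,1)$-diagrams of $K$.
We do this with knot Floer homology, following \cite{GMM} and \cite[Section 3]{He}.
The facts we need are these \cite{OS1, OS2}: the rank of $\HFK$ is a knot invariant, it is multiplicative under connected sum, it is at least $p$ for every knot in $L$, and it is greater than $1$ for every nontrivial knot in the $3$-sphere.

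\begin{lemma}
\begin{enumerate}
\item If $(\alpha',\beta',z',w')$ is a $(1,1)$-diagram of the simple knot $K$, with $\alpha'$ and $\beta'$ in minimal position in $P-\{z',w'\}$, then $|\alpha' \cap \beta'|=p$.
\item If a ball in $L$ meets $K$ in a single arc, then this arc is unknotted in the ball.
\end{enumerate}
\label{lem:floer}
\end{lemma}

\begin{proof}
The chain complex for $\HFK(K)$ is generated by $\alpha' \cap \beta'$, and its differential counts Whitney disks in $P-\{z',w'\}$.
By minimality, a lift of $\alpha'$ and a lift of $\beta'$ to the universal cover of $P-\{z',w'\}$ meet at most once.
So the differential vanishes, and the rank is $|\alpha' \cap \beta'|$.
Applying this also to $(\alpha,\beta,z,w)$, we see that the rank is $p$, which proves (1).
A knotted arc in (2) would express $K$ as the sum of a knot in $L$ and a nontrivial knot in the $3$-sphere, and the rank would exceed $p$.
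\end{proof}

\begin{lemma}
If $E(K)$ is Seifert fibered over the disk with at most two exceptional fibers, then there is a clean diagonal for $k$ which is primitive in $\Lambda$.
\label{lem:seifert}
\end{lemma}

\begin{proof}
We first check that $K$ lies on a Heegaard torus.
This is clear if $E(K)$ is a solid torus.
Otherwise there are two exceptional fibers.
The meridian of $K$ is not a fiber, since $L$ is irreducible, so the fibration extends over $L$ with $K$ as a fiber.
A Seifert fibered space over the sphere with three exceptional fibers has non-cyclic fundamental group.
Hence $K$ is a regular fiber, and lies on a vertical Heegaard torus.
The Heegaard torus of $L$ is unique up to isotopy \cite{Bo}, so $K$ is isotopic to a curve $c$ on $P$.
Its class $v=(a,b)$ satisfies $k \equiv a \equiv qb \pmod p$, and in particular $ab \neq 0$.

If $|a|=1$ or $|b|=1$, then some diagonal for $k$ has a coordinate equal to $\pm 1$.
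Such a diagonal is primitive and clean.
So assume that $|a|,|b| \geq 2$.

Divide $c$ by two points $z'$ and $w'$ into two arcs.
Choose $\alpha'$ isotopic to $\alpha$ and disjoint from the first arc, and $\beta'$ isotopic to $\beta$ and disjoint from the second.
This is a $(1,1)$-diagram of $K$, for which a parallel copy $l$ of $c$ is both $\alpha'$-free and $\beta'$-free.
These properties persist when $\alpha'$ and $\beta'$ are put in minimal position in $P-\{z',w'\}$.
By Lemma \ref{lem:floer} the two circles then meet in $p$ points, so they are in minimal position in $P$.
Hence an isotopy of $P$ carries them to $\alpha$ and $\beta$.
After a translation by a vector of $\Z^2$ and an isotopy inside the squares, we have $z'=z$.
The square containing $w'$ is determined by the homology class of $K$, so we may also arrange that $w'=w$.

Now Lemma \ref{lem:staircase} gives a clean diagonal $nv$ for $k$.
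Since $E(K)$ contains no essential torus, Lemma \ref{lem:cable} shows that $n=\pm 1$.
\end{proof}

\section{Essential tori in the exterior of a simple knot}
\label{sec:tori}

The aim of this section is to obtain the hypothesis of the Staircase Lemma from an essential torus; compare \cite{Ha, Sa1}.
Here a curve in $P^*$ is called essential if it bounds no disk in $P^*$.
A {\it compressing disk} in $V_\alpha-K$ or $V_\beta-K$ is a properly embedded disk whose boundary is essential in $P^*$.

\begin{lemma}
The boundary of a compressing disk in $V_\alpha-K$ is isotopic in $P^*$ either to $\alpha$ or to the boundary of a disk in $P-\alpha$ containing $z$ and $w$.
The same holds for $\beta$.
\label{lem:disks}
\end{lemma}

\begin{proof}
Let $D$ be a meridian disk of $V_\alpha$ bounded by $\alpha$ and disjoint from $K$.
Cutting along $D$ gives a ball $B$ with two copies $D^+$ and $D^-$ of $D$ in its boundary.
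Given a compressing disk $\Delta$, put $\partial \Delta$ in minimal position with $\alpha$, and remove the circles of $\Delta \cap D$ by surgery.

Suppose that $\Delta$ still meets $D$.
An outermost subdisk of $\Delta$ meets $P^*$ in an essential arc $\delta$ with both ends on, say, $\partial D^+$.
This subdisk separates $B$ and misses the arc $K \cap B$, so $z$ and $w$ lie on the same side of $\delta$.
Thus the other side of $\delta$ is an annulus without punctures, adjacent to $\partial D^-$.
Since $\partial\Delta$ has equally many endpoints on $\partial D^+$ and $\partial D^-$, it also contains an arc with both ends on $\partial D^-$.
That arc lies in the annulus and is therefore inessential, contrary to minimality.

So $\Delta$ lies in $B$, and $z$ and $w$ are on the same side of $\partial\Delta$ in $\partial B$.
The other side contains one or both of $D^+$ and $D^-$, which gives the two cases.
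\end{proof}

\begin{lemma}
Every compressing disk in $V_\alpha-K$ meets every compressing disk in $V_\beta-K$.
\label{lem:strong}
\end{lemma}

\begin{proof}
Suppose that two such disks have disjoint boundaries.
These cannot be isotopic to $\alpha$ and $\beta$, so one of them, say $c$, bounds a disk in $P$ containing $z$ and $w$.
If the other also bounds such a disk, then the two are isotopic in $P^*$.
In either case Lemma \ref{lem:disks} shows that $c$ can be isotoped in $P^*$ off each of $\alpha$ and $\beta$, and hence off their union.
Then $z$ and $w$ lie in the same square, which is impossible since $p$ does not divide $k$.
\end{proof}

\begin{lemma}
If $E(K)$ contains an essential torus, then $P^*$ contains a simple closed curve of class $(a,b)$, with $|a|,|b| \geq 2$, which is both $\alpha$-free and $\beta$-free.
\label{lem:torus}
\end{lemma}

\begin{proof}
Let $T$ be an essential torus.
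It cannot be isotoped into $V_\alpha-K$ or $V_\beta-K$, because these have free fundamental groups.

\medskip

{\noindent \sc Claim 1.}
No essential curve of $T$ bounds a disk in $L$ which meets $K$ transversely in at most one point.

\noindent {\it Proof of Claim 1.}
Such a disk must meet $K$, since $T$ is incompressible.
Make its interior transverse to $T$.
A meridian of $K$ has infinite order in $H_1(E(K))$, so a circle of intersection is trivial in $T$ exactly when it does not enclose the point of $K$.
Remove these circles by surgery and pass to an innermost remaining one.
We get a disk which meets $K$ once and meets $T$ only in its boundary.
Compressing $T$ along it gives a sphere which meets $K$ twice, and $T$ is recovered by tubing this sphere along one of the two arcs of $K$.
The sphere bounds a ball in $L$, in which the arc of $K$ is unknotted by Lemma \ref{lem:floer}.
So $T$ is compressible or parallel to $\partial E(K)$, a contradiction.

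\medskip

{\noindent \sc Claim 2.}
We can isotope $T$ in $L-K$ so that every curve of $T \cap P$ is essential in both $T$ and $P^*$.

\noindent {\it Proof of Claim 2.}
Take each of the two arcs of $K$ to consist of two radii of a meridian disk.
Then the complement in $L$ of the cores of $V_\alpha$ and $V_\beta$ is a product $P \times (0,1)$, which meets $K$ in $\{z,w\} \times (0,1)$.
Arrange that $T$ meets neighborhoods of the cores in meridian disks, and that elsewhere the second coordinate is a Morse function on $T$ with distinct critical values.
Call a regular level {\it low} (respectively {\it high}) if some curve of $T$ in this level bounds a compressing disk on the $V_\alpha$ side (respectively the $V_\beta$ side).

Since $T$ meets both cores, the levels near the core of $V_\alpha$ are low and those near the core of $V_\beta$ are high.
By Lemma \ref{lem:strong}, no level is both.
The curves of $T$ just below and just above a critical level can be made disjoint in $P^*$, so a low level and a high level cannot be separated by only one critical level either.
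Hence some regular level is neither low nor high, and we take it to be $P$.

Suppose that some curve of $T \cap P$ is trivial in $T$ and essential in $P^*$.
Take one that is innermost in $T$ among such curves.
Surgery on the disk it bounds in $T$ gives a compressing disk on one side of $P$, contrary to the choice of the level.
Conversely, a curve that is trivial in $P^*$ is trivial in $T$.
As $E(K)$ is irreducible, the curves trivial in both surfaces can be removed by an isotopy.

\medskip

Among the positions in Claim 2, choose one with $|T \cap P|$ minimal.
Let $A$ be a component of $T \cap V_\alpha$.
It is an incompressible annulus in $V_\alpha-K$, and by minimality it is not parallel in $V_\alpha-K$ into $P^*$.

Choose a compressing disk $\Delta$ in $V_\alpha-K$ with $|\Delta \cap A|$ minimal.
If $\Delta \cap A$ contained a circle or an arc inessential in $A$, then surgery on $\Delta$ along an innermost or outermost subdisk of $A$ would reduce the intersection.
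If it consisted of spanning arcs of $A$, then an outermost subdisk of $\Delta$ would boundary-compress $A$ to a disk disjoint from $A$.
This would be a compressing disk, since $A$ is not parallel into $P^*$.
Hence $\Delta$ is disjoint from $A$.

Every curve in $P^*-\alpha$ bounds a disk in $V_\alpha$ meeting $K$ at most once.
So by Claim 1, no component of $\partial A$ can be isotoped in $P^*$ off $\alpha$.
In particular $\partial \Delta$ is not isotopic to $\alpha$, and it is of the second kind in Lemma \ref{lem:disks}.
For the same reason, the components of $\partial A$ lie in the once-holed torus bounded by $\partial\Delta$, and their class $(a,b)$ has $b \neq 0$.
Being disjoint from the twice-punctured disk bounded by $\partial\Delta$, they are $\alpha$-free.

The disk $\Delta$ cuts $V_\alpha$ into a ball containing $K \cap V_\alpha$ and a solid torus containing $A$.
If $|b|=1$, then $A$ is parallel to both of the annuli into which $\partial A$ divides the boundary of this solid torus.
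One of them does not contain $\Delta$, so $A$ is parallel into $P^*$, a contradiction.
Thus $|b| \geq 2$.

The same argument applies in $V_\beta$.
Any component of $T \cap P$ is a boundary curve of an annulus on each side, and so has the required properties.
\end{proof}

\section{The geometric types of simple knots}
\label{sec:types}

We can now put the pieces together.
The integers $d_i$, $r_i$ and $s_i$ are those of Section \ref{sec:lattice}, and $i$ ranges over $0,1,\ldots,N$.

\begin{theorem}
Let $K=K(p,q,k)$ be a simple knot, with $k$ not divisible by $p$.
\begin{enumerate}
\item $K$ is a torus knot if and only if
$$k \equiv \pm(r_{i-1}-jr_i) \pmod p$$
for some $i$ and $j$ with $1 \leq j \leq d_i$.
In this case $E(K)=D(r_{i-1}-jr_i,\ s_{i-1}+js_i)$.
\item $E(K)$ contains an essential torus if and only if
$$k \equiv \pm nr_i \pmod p$$
for some $i$ and $n$ with $r_i,s_i \geq 2$ and $2 \leq n \leq d_i+1$.
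In this case $K$ is a cable, with winding number $n$, of the torus knot $K(p,q,r_i)$.
\item In all other cases $K$ is hyperbolic.
\end{enumerate}
\label{thm:types}
\end{theorem}

\begin{proof}
(1) Suppose that the congruence holds, and put $u=v_{i-1}+jv_i$.
Since $k \not\equiv 0$, this primitive vector is not $v_{N+1}$, so it is a diagonal.
It is clean by Lemma \ref{lem:clean}, and one of $\pm u$ is a diagonal for $k$.
Now apply Lemma \ref{lem:cable}.

Conversely, if $K$ is a torus knot, then Lemma \ref{lem:seifert} gives a primitive clean diagonal for $k$.
By Lemma \ref{lem:clean} it is, up to sign, either $v_0$ or some $v_{i-1}+jv_i$ with $1 \leq j \leq d_i$.
Taking first coordinates gives the congruence, where for $v_0$ we use $q \equiv -(r_{-1}-r_0)$.

(2) Suppose that $r_i,s_i \geq 2$ and $2 \leq n \leq d_i+1$.
By \eqref{eq:det},
$$p \geq 2r_{i-1} > (d_i+1)r_i \quad \text{and} \quad p \geq 2s_{i+1}+s_i > (d_i+1)s_i.$$
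So $nv_i$ is a diagonal.
Both $nv_i$ and $v_i$ are clean by Lemma \ref{lem:clean}, and Lemma \ref{lem:cable} applies.

Conversely, suppose that $E(K)$ contains an essential torus.
By Lemmas \ref{lem:torus} and \ref{lem:staircase}, there is a clean diagonal $nv$ for $k$ with $n \geq 1$, where $v=(a,b)$ is primitive and $|a|,|b| \geq 2$.
Lemma \ref{lem:cable} rules out $n=1$.
Then Lemma \ref{lem:clean} shows that $v=\pm v_i$ and $n \leq d_i+1$ for some $i$.

(3) In the remaining cases $E(K)$ is irreducible and has no essential torus.
By Thurston's hyperbolization theorem \cite{Th}, it is hyperbolic or Seifert fibered.
An orientable Seifert fibered space with one boundary component and no essential torus has a fibration over the disk with at most two exceptional fibers.
By Lemmas \ref{lem:seifert} and \ref{lem:cable}, this would make $K$ a torus knot.
\end{proof}

For example, the hyperbolic simple knots in $L(18,5)$ are those with $k=7$, $9$ and $11$.
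Part (1) also recovers the known fact that $E(K)$ is a solid torus exactly when $k \equiv \pm 1$ or $\pm q \pmod p$: these are the classes having a diagonal with a coordinate equal to $\pm 1$.

\begin{corollary}
A lens space contains no hyperbolic simple knot if and only if it is homeomorphic to $L(p,1)$, $L(p,2)$, $L(4n,2n-1)$, $L(11,3)$ or $L(13,5)$.
\label{cor:lens}
\end{corollary}

\begin{proof}
Replacing $q$ by $-q$ or by its inverse modulo $p$ only reflects the lattice, and does not change the collection of simple knots.
For the listed spaces, one checks from Theorem \ref{thm:types} that every class falls under (1) or (2).
For instance, in $L(4n,2n-1)$ the odd classes and $\pm 2$ fall under (1), and the other even classes under (2).

Conversely, suppose that $L(p,q)$ has no hyperbolic simple knot.
We may assume that $2 \leq q \leq p/2$, so that $N \geq 1$ and $d_0,d_N \geq 2$.
There are at least $(p-1)/2$ nonzero classes up to sign.
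Part (1) accounts for at most $d_0+\cdots+d_N-2$ of them, since the value $0$ occurs once in its list and the value $1$ twice.
Part (2) accounts for at most $d_1+\cdots+d_{N-1}$.
Hence
\begin{equation}
p \leq 2d_0+2d_N+4(d_1+\cdots+d_{N-1})-3.
\label{eq:count}
\end{equation}

If $N=1$, then $p=d_0d_1+1$, and \eqref{eq:count} reads $(d_0-2)(d_1-2) \leq 0$.
This gives $L(p,2)$.
If $N=2$, then $p=d_0d_1d_2+d_0+d_2$, and \eqref{eq:count} reads $d_1(d_0d_2-4) \leq d_0+d_2-3$.
The solutions are $(2,d_1,2)$, which give $L(4n,2n-1)$, and $(2,1,3)$ and $(3,1,2)$, which give $L(11,3)$.

Let $N \geq 3$.
Increasing $d_i$ by one increases $p$ by $r_is_i$, which is at least $3$ for $i=0,N$ and at least $6$ otherwise.
So the left side of \eqref{eq:count} grows strictly faster than the right side in each $d_i$.
For the smallest tuple $(2,1,\ldots,1,2)$, the two sides are the Fibonacci number $F_{N+4}$ and $4N+1$.
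They are equal for $N=3$, and the first is larger for $N \geq 4$.
The only solution is $(2,1,1,2)$, which gives $L(13,5)$.
\end{proof}

\section{The Seifert twisted torus knots}
\label{sec:twisted}

We recall the construction in \cite[Section 3]{De}.
Let $p,q$ be relatively prime positive integers, let $m,n$ be relatively prime integers, and let $1 \leq r \leq p+q$.
Take unknotted solid tori $J_1$ and $J_2$ in disjoint balls in the $3$-sphere.
On $\partial J_1$ take a $(p,q)$-curve, meeting a meridian in $p$ points and a longitude in $q$ points.
Let $D_1$ be a disk in $\partial J_1$, disjoint from this meridian and longitude, which meets the curve in $r$ parallel and coherently oriented arcs.
On $\partial J_2$ take $r$ parallel $(m,n)$-curves, each meeting a meridian $|m|$ times, and a disk $D_2$ meeting each of them in one arc.
Identifying $D_1$ with $D_2$ gives a standard genus two handlebody $H$, and the curves join up to form the {\it twisted torus knot} $\kappa=K(p,q,r,m,n)$ on $\partial H$.
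Seen from the complementary handlebody $H'$, the roles of $p$ and $q$ are exchanged, and so are those of $m$ and $n$.

Write $H[\kappa]$ for $H$ with a $2$-handle attached along $\kappa$.
Thus $\kappa$ is Seifert in $H$ when $H[\kappa]$ is some $D(a,b)$.
If $p=1$, then $\kappa$ meets a meridian disk of $H$ once and is primitive.
From now on let $p \geq 2$.
In the notation of the previous sections we replace $q$ by its residue modulo $p$, and we let $K(p,q,r)$ be the trivial knot in $L(p,q)$ when $p$ divides $r$.

\begin{lemma}
Let $m \neq 0$, and let $X$ be the exterior of $K(p,q,r)$.
Then $H[\kappa]$ is the union of $X$ and a solid torus along an annulus, which is meridional in $\partial X$ and winds $|m|$ times around the solid torus.
In particular, $H[\kappa]$ is homeomorphic to $X$ if $|m|=1$.
\label{lem:exterior}
\end{lemma}

\begin{proof}
The disk $D_2$ and the $r$ curves on $\partial J_2$ lie in an annulus in $\partial J_2$.
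Pushing its interior into $J_2$ gives an annulus $A$, which cuts $J_2$ into a product $J'$ and a solid torus $J$.
The annulus $A$ winds $|m|$ times around $J$.
Put $H_1=J_1 \cup J'$, so that $H[\kappa]=H_1[\kappa] \cup_A J$.

Attach a $2$-handle to $H_1$ along $A$.
It turns $J'$ into a ball, in which the cocore $t$ of the handle is an unknotted arc.
So it turns $H_1$ into a solid torus, which we identify with $J_1$.
Under this identification $\kappa$ is the original $(p,q)$-curve, and $t$ is parallel to an arc in $D_1$ which crosses $\kappa$ exactly $r$ times, always in the same direction.
This arc misses a meridian of $J_1$ meeting $\kappa$ in $p$ points.
That meridian, the curve $\kappa$ and the two ends of $t$ form the diagram of $K(p,q,r)$, up to orientations.
Since $H_1$ is the exterior of $t$ in the solid torus, $H_1[\kappa]$ is the exterior $X$ of this knot.
The core of $A$ is a meridian of $t$, and hence of the knot.
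\end{proof}

\begin{theorem}
Let $p \geq 2$.
The twisted torus knot $\kappa=K(p,q,r,m,n)$ is Seifert in $H$ if and only if one of the following holds.
\begin{enumerate}
\item $|m|=1$, and $r \equiv \pm(r_{i-1}-jr_i) \not\equiv 0 \pmod p$ for some $0 \leq i \leq N$ and $1 \leq j \leq d_i$.
Then $H[\kappa]=D(r_{i-1}-jr_i,\ s_{i-1}+js_i)$.
\item $|m| \geq 2$, and $r \equiv \pm 1$ or $\pm q \pmod p$.
Then $H[\kappa]=D(p,|m|)$.
\end{enumerate}
\label{thm:twisted}
\end{theorem}

\begin{proof}
If $m=0$, then $\kappa$ misses a meridian disk of $J_2$, and is a $(p,q)$-curve on the solid torus obtained by cutting $H$ along this disk.
So $H[\kappa]$ contains a punctured lens space and is reducible.
By Lemma \ref{lem:exterior}, the same is true if $p$ divides $r$.
In these cases $\kappa$ is not Seifert, and we exclude them.

If $|m|=1$, then $H[\kappa]=X$, and the assertion follows from Theorem \ref{thm:types}.
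If $|m| \geq 2$, then Lemma \ref{lem:exterior} exhibits $H[\kappa]$ as the union of $X$ and a cable space along a torus.
This torus is essential unless $X$ is a solid torus, that is, unless $r \equiv \pm 1$ or $\pm q \pmod p$.
When $X$ is a solid torus, the meridian of $K(p,q,r)$ winds $p$ times around it, so $H[\kappa]=D(p,|m|)$.
\end{proof}

Case (2) is Dean's hyper type.
To compare case (1) with his other two types, let $q'$ be an inverse of $q$ modulo $p$, and write $\|x\|$ for the distance from an integer $x$ to $p\Z$.
By their definitions in \cite[Section 3]{De}, a knot of middle type satisfies the first, and a knot of end type the second, of the inequalities
\begin{equation}
\|rq'\| \leq \left\lceil \frac{p}{\|q\|} \right\rceil, \qquad \|r\| \leq \left\lceil \frac{p}{\|q'\|} \right\rceil.
\label{eq:dean}
\end{equation}
Seifert curves can violate both by an arbitrary amount.
Indeed, take Fibonacci numbers $p=F_{a+b}$, $q=F_{a+b-1}$ and $r=F_a$, with $a,b \geq 5$ and $|m|=1$.
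Then $H[\kappa]=D(F_a,F_b)$.
The left sides in \eqref{eq:dean} are $F_b$ and $F_a$, while both right sides are $3$.
New Seifert curves also occur among the knots that are primitive on the other side, which are the ones of interest for Dehn surgery.

\begin{corollary}
Let $q \geq 9$ be odd and let $c \geq 2$.
Then the twisted torus knot
$$\kappa=K((c+1)q-2,\ q,\ cq+2,\ 1,\ \pm 1)$$
is primitive in $H'$ and Seifert in $H$, with $H[\kappa]=D(q-4,2c+1)$.
It is not of hyper, middle or end type in $H$.
\label{cor:new}
\end{corollary}

\begin{proof}
Put $p=(c+1)q-2$ and $r=cq+2$.
Since $r \equiv -p \pmod q$, Lemma \ref{lem:exterior} applied to $H'$ shows that $H'[\kappa]$ is a solid torus.
The Euclidean algorithm for $(p,q)$ gives
$$r_1=q-2, \quad r_2=2, \quad r_3=1, \qquad s_1=c, \quad s_2=c+1, \quad s_3=\frac{p-c-1}{2}.$$
We have $p-r=q-4=r_1-r_2$.
So Theorem \ref{thm:twisted}, with $i=2$ and $j=1$, gives $H[\kappa]=D(q-4,2c+1)$.

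The knot is not of hyper type, since $m=1$.
Next, $\|rq'\|=2c+1$ and $\lceil p/\|q\| \rceil=c+1$, so the first inequality in \eqref{eq:dean} fails.
Finally, $\|q'\|=s_3$ and $p=2s_3+s_2<3s_3$, while $\|r\|=q-4 \geq 5$.
So the second inequality fails as well.
\end{proof}

\end{document}
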